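\documentclass[fp]{jpsj3}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}

\title{Existence and retardation of Rossby-Haurwitz waves in a
bubble-shaped condensate with many quantized vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
Rossby-Haurwitz (RH) waves have been seen in Gross-Pitaevskii (GP)
simulations of a rotating bubble-shaped condensate, but they were up
to three times slower than predicted, and a coarse-grained theory has
questioned their existence.
We derive these waves from the GP equation in the limit of a large
number $N_v$ of vortices, with no assumption on the vortex arrangement.
On a spherical surface, we prove that each RH wave forms a line in the
Bogoliubov spectrum of the ground state, of width at most
$O((\ln N_v/N_v)^{1/4})$, and obtain its weight in the dynamic
structure factor.
In a thin three-dimensional shell, we prove that removing a weak
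potential launches an RH wave that persists for times
$\Omega t\ll(N_v/\ln N_v)^{1/2}$, where $\Omega$ is the rotation
frequency.
The frequencies are those of Laplace's tidal equations and always lie
below the Haurwitz values.
This accounts for the reported retardation of the $m=1$ wave in thin
shells without a fitting parameter.
}

\begin{document}
\maketitle

\section{Introduction}
\label{s:intro}

A fluid layer on a rotating sphere supports slow westward waves,
because its background vorticity varies with latitude~\cite{Rossby}.
For an incompressible layer rotating at frequency $\Omega$, the wave of
degree $\ell$ drifts at the angular velocity
$2\Omega/[\ell(\ell+1)]$ and is called a Rossby-Haurwitz (RH)
wave~\cite{Haurwitz}.
Ultracold atomic bubbles~\cite{Carollo} raise the question of whether
such waves survive when the vorticity is carried by quantized vortices.

Saito and Hayashi~\cite{Saito} found RH waves numerically, both for
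point vortices and in the three-dimensional (3D) Gross-Pitaevskii (GP)
equation.
In the GP simulation, however, the wave with azimuthal number $m=1$
moved at $60\%$ of the Haurwitz speed, and at $30\%$ for a weaker
interaction.
They left the mechanism open.
Li and Efimkin~\cite{Li} studied a compressible coarse-grained model
with vortex-lattice elasticity, and concluded that the Rossby modes are
destabilized by Tkachenko waves.

Later studies have addressed the vortex lattice on a
bubble~\cite{White} and continuum theories of point
vortices~\cite{Xiong,Tercas}.
For collective modes, replacing the vortices by a smooth
vorticity~\cite{Cozzini} is normally taken as an assumption.
The rigorous many-vortex limits of Jerrard and Spirn~\cite{Jerrard} and
Serfaty~\cite{Serfaty} give incompressible Euler flow in flat space.
They concern flows of finite amplitude and do not determine the
Bogoliubov spectrum of a vortex state.

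Here we derive the RH wave from the GP equation with error bounds.
The first result, Eqs.~(\ref{width}) and (\ref{DSF}), is that the
linear response of any stable low-energy state on the sphere has sharp
RH lines when the vortices are numerous.
The main step is to bound the stress of the vortices using only the
stability of the state.
The second result, Eq.~(\ref{launch}), gives the amplitude and
frequency of the wave produced by the procedure of Ref.~\citen{Saito}
in the nonlinear 3D equation.

Section~\ref{s:tidal} collects what we need about the classical
compressible wave.
The spherical surface is treated in Sec.~\ref{s:2D}, and the 3D shell
in Sec.~\ref{s:3D}, which ends with a comparison with the published
simulations.
We conclude in Sec.~\ref{s:conc}.

\section{Rossby-Haurwitz wave in a compressible fluid}
\label{s:tidal}

This section is based on classical tidal theory~\cite{Hough,LH}.
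Throughout the paper, the units of length, time, and mass are the
radius $R$, $1/\Omega$, and the atomic mass $M$.
For sound speed $c$, the relative density deviation $n$ and velocity
$\bm v$ in the rotating frame obey Laplace's tidal equations,
\begin{equation} \label{LTE}
\partial_t n+\nabla\cdot\bm v=0,\qquad
\partial_t\bm v+f\hat{\bm r}\times\bm v+c^2\nabla n=0,
\end{equation}
where $f=2\cos\theta$ and $\theta$ is the polar angle.
We write them as $i\partial_tZ={\cal T}Z$ for $Z=(n,\bm v)$.
The operator ${\cal T}$ is self-adjoint for
$\langle Z_1,Z_2\rangle=\int(c^2n_1^*n_2+\bm v_1^*\cdot\bm v_2)$.

At a frequency $\omega\ne0$, Eq.~(\ref{LTE}) and its curl express
$\nabla n$ and the divergence and curl of $\bm v$ in terms of the
undifferentiated fields.
By elliptic regularity, the eigenmodes (Hough modes) are then smooth
and the spectrum is discrete away from zero.
Together with the kernel of ${\cal T}$, these modes are complete.

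For $m\ge1$ and time dependence $e^{2i\sigma t}$, we expand
\begin{equation} \label{expand}
\bm v=\sum_{\ell\ge m}
\frac{A_\ell\nabla Y_\ell^m+iB_\ell\,\hat{\bm r}\times\nabla Y_\ell^m}
{\sqrt{\Lambda_\ell}},\qquad
n=\sum_{\ell\ge m}\frac{\sqrt{\Lambda_\ell}A_\ell}{2i\sigma}Y_\ell^m,
\end{equation}
where $\Lambda_\ell=\ell(\ell+1)$.
The pattern moves westward at the angular velocity
$\omega_R=2\sigma/m$.
Integration by parts gives
\begin{align*}
\int\cos\theta\,\nabla Y_k^{m*}\cdot(\hat{\bm r}\times\nabla Y_\ell^m)
&=-im\delta_{k\ell},\\
\int\cos\theta\,\nabla Y_k^{m*}\cdot\nabla Y_\ell^m
&=\frac{\Lambda_k+\Lambda_\ell-2}{2}\int\cos\theta\,Y_k^{m*}Y_\ell^m,
\end{align*}
and Eq.~(\ref{LTE}) becomes
\begin{equation} \label{chain}
\begin{split}
\sigma A_\ell&=(k_\ell+\tau\Lambda_\ell)A_\ell
+q_\ell B_{\ell-1}+q_{\ell+1}B_{\ell+1},\\
\sigma B_\ell&=k_\ell B_\ell+q_\ell A_{\ell-1}+q_{\ell+1}A_{\ell+1}.
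\end{split}
\end{equation}
Here
\begin{equation}
k_\ell=\frac{m}{\Lambda_\ell},\quad
q_\ell^2=\frac{(\ell^2-1)(\ell^2-m^2)}{\ell^2(4\ell^2-1)},\quad
\tau=\frac{1}{\epsilon\sigma},\quad
\epsilon=\frac{4}{c^2},
\end{equation}
and $\epsilon$ is the Lamb parameter.

Regard $\tau>0$ as given.
Equation~(\ref{chain}) then splits into two symmetric tridiagonal
eigenvalue problems, whose eigenvalues are simple.
Eliminating the $A_\ell$ leaves a compact operator on the $B_\ell$, so
the nonzero spectrum is discrete.
This operator is ${\rm diag}(k_\ell)+O(1/\tau)$ for large $\tau$.
Hence each $\ell$ has a branch $\sigma(\tau)$ tending to $k_\ell$, with
\[
\frac{d\sigma}{d\tau}
=\frac{\sum\Lambda_k|A_k|^2}{\sum(|A_k|^2+|B_k|^2)}>0 .
\]
As $\tau$ decreases, the branch continues until $\tau$ or $\sigma$
reaches zero.
Thus $\epsilon=1/(\tau\sigma)$ takes every positive value exactly once
on it.
We call this branch the RH mode $(\ell,m)$.
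It exists for every $\epsilon$, and
\begin{equation} \label{slow}
0<\omega_R<\frac{2}{\ell(\ell+1)},\qquad
\frac{d\omega_R}{d\epsilon}<0,
\end{equation}
with the Haurwitz value recovered for $\epsilon\to0$.

For odd $\ell-m$, the coefficient $A_m$ is the first entry of its chain
and cannot vanish.
The density of the mode therefore overlaps with $Y_m^m$.
For $\ell=m+1$, successive elimination gives Hough's continued
fraction,
\begin{equation} \label{CF}
\sigma=k_{m+1}-\frac{q_{m+1}^2}{d_m}
-\cfrac{q_{m+2}^2}{d_{m+2}+\cfrac{q_{m+3}^2}{d_{m+3}+\cdots}},
\end{equation}
where $d_j=\Lambda_j/(\epsilon\sigma)+k_j-\sigma$ for even $j-m$ and
$d_j=\sigma-k_j$ for odd $j-m$.

\section{Bogoliubov spectrum on a spherical surface}
\label{s:2D}

\subsection{Model and result}

Rigid rotation of the sphere requires $N_v=2M\Omega R^2/\hbar$
vortices~\cite{Saito}.
We introduce the small parameters
\begin{equation}
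h=\frac{\hbar}{M\Omega R^2}=\frac{2}{N_v},\qquad
\Delta=h\ln\frac1h,\qquad \lambda=\Delta^{1/4},
\end{equation}
and let $h\to0$ at fixed $c$.
Constants $C$, and those implied by $O(\cdot)$, may depend on the mode
considered, but not on $h$, time, or the vortex arrangement.
For wave functions, $\|\cdot\|$ is the $L^2$ norm.

With the centrifugal force compensated as in Ref.~\citen{Saito}, the GP
equation on the sphere and its energy are
\begin{equation} \label{GP2}
ih\partial_t\psi=\tfrac12D^2\psi+c^2\eta\psi,\qquad
E=\int e,\quad e=\tfrac12|D\psi|^2+\tfrac12c^2\eta^2 .
\end{equation}
Here $D=-ih\nabla-\bm A$, $\bm A=\hat{\bm z}\times\bm r$,
$\eta=|\psi|^2-1$, and $c^2$ is the chemical potential.
The curl of $\bm A$ on the sphere is $f$.
The current is $\bm j={\rm Re}(\psi^*D\psi)$.

Let $\psi_0$ be a stationary state.
It is smooth, and $|\psi_0|\le1$ by the maximum principle.
The second variation of the energy is
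\begin{equation}
Q(u)=\int\left\{|Du|^2+2c^2\eta_0|u|^2
+4c^2[{\rm Re}(\psi_0^*u)]^2\right\},
\end{equation}
and $Q(u,w)$ denotes the associated bilinear form.
Our only assumptions are
\begin{equation} \label{assume}
Q(u)\ge0\ \mbox{ for all }u,\qquad E[\psi_0]\le C\Delta .
\end{equation}
They hold for the ground state at the given chemical potential, as
shown below, and they also allow metastable or disordered vortex
arrays.

A small perturbation $w(t)$ obeys the Bogoliubov equation,
\begin{equation} \label{BdG}
{\rm Re}\int u^*\,2ih\dot w=Q(u,w)\quad\mbox{for all }u,
\end{equation}
which conserves $Q(w)$.
We discard the null vectors of $Q$ and complexify the real space of
perturbations, which amounts to using the usual pair of Bogoliubov
amplitudes.
The evolution is then $e^{-i{\cal B}t}$, where ${\cal B}$ is
self-adjoint for the inner product $Q$.
Let $w_p$ be its orthonormal eigenmodes and $\nu_p$ their frequencies,
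of both signs.

To a smooth real pair $Z=(n,\bm v)$ we assign the perturbation
\begin{equation} \label{YZ}
u_Z={\cal Y}_Z\psi_0,\qquad
{\cal Y}_Z=\frac{i}{h}\left(\bm v\cdot D+c^2n\right)
+\frac12(\nabla\cdot\bm v),
\end{equation}
and we extend $Z\mapsto u_Z$ linearly to complex $Z$.
This displaces the condensate with its vortices and imprints a smooth
phase.

We shall prove that every normalized Hough mode $Z$ of frequency
$\omega\ne0$ satisfies
\begin{equation} \label{width}
\sum_p|Q(w_p,u_Z)|^2=\omega^2+O(\lambda^2),\qquad
\sum_p\frac{(\nu_p-\omega)^2}{1+\nu_p^2}|Q(w_p,u_Z)|^2\le C\lambda^2 .
\end{equation}
Thus $u_Z$ consists of Bogoliubov modes concentrated within
$O(\lambda)$ of $\omega$.
Moreover, for any smooth function $\Theta$ and $Z_\Theta=(\Theta/c^2,0)$,
\begin{equation} \label{DSF}
\sum_p|Q(w_p,u_{Z_\Theta})|^2\delta(\nu-\nu_p)\ \longrightarrow\
\sum_{\rm Hough}\omega^2\left|\int n^*\Theta\right|^2\delta(\nu-\omega)
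\end{equation}
as $h\to0$, in the sense of integrals against bounded continuous
functions of $\nu$.
The left-hand side is the frequency-weighted dynamic structure factor
for a probe potential of shape $\Theta$.
By Sec.~\ref{s:tidal}, the probe $\Theta=Y_m^m$ gives a line of nonzero
weight for every RH mode with odd $\ell-m$.

\subsection{Ground-state energy}

A minimizer of $E$ has $Q\ge0$.
Energy bounds of order $\Delta$ are familiar in Ginzburg-Landau
theory~\cite{SS}, and we give a short proof for the sphere.
Take a partition $\sum_j\zeta_j^2=1$ on disks of radius $\sqrt h$ and
centers $\bm r_j$, with bounded overlap and
$|\nabla\zeta_j|\le C/\sqrt h$.
For independent standard complex Gaussian variables $z_j$, put
\begin{equation} \label{trial}
\Xi=\sum_jz_j\zeta_je^{i\bm A(\bm r_j)\cdot\bm r/h},\qquad
\psi_{\rm tr}=\frac{\Xi}{\max(|\Xi|,\sqrt h)} .
\end{equation}
At each point, $|\Xi|^2$ is exponentially distributed with mean 1, and
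$D\Xi$ is jointly Gaussian with $\Xi$ and has variance $O(h)$.
The conditional mean of $|D\Xi|^2$ is therefore at most
$Ch(1+|\Xi|^2)$.
Since $|D\psi_{\rm tr}|^2\le|D\Xi|^2/\max(|\Xi|^2,h)$, the mean of
$|D\psi_{\rm tr}|^2$ is $O(\Delta)$.
Also, $|\psi_{\rm tr}|<1$ with probability at most $h$.
Some realization thus has
$E[\psi_{\rm tr}]+\int(1-|\psi_{\rm tr}|^2)\le C\Delta$.

\subsection{Balance law}

For real $Z$, define the real pair
\begin{equation}
Z'=i{\cal T}Z=(\nabla\cdot\bm v,\bm\beta),\qquad
\bm\beta=f\hat{\bm r}\times\bm v+c^2\nabla n .
\end{equation}
The commutator $[D_1,D_2]=ihf$ gives
\begin{equation} \label{comm}
D_k({\cal Y}_Z\psi)={\cal Y}_Z(D_k\psi)+(\nabla_kv_l)D_l\psi
+\left(\beta_k-\frac{ih}{2}\nabla_k\nabla\cdot\bm v\right)\psi,
\end{equation}
with covariant derivatives on the sphere.
Using this, the first variation of $E$ at any $\psi$ in the direction
${\cal Y}_Z\psi$ is
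\begin{equation} \label{F}
F_Z[\psi]=\langle Z',(\eta,\bm j)\rangle+{\cal R}_Z[\psi],\qquad
{\cal R}_Z=\int\left(\nabla\bm v:T
-\frac{h^2}{4}\eta\nabla^2\nabla\cdot\bm v\right),
\end{equation}
where
\begin{equation} \label{T}
T_{kl}={\rm Re}[(D_k\psi)^*D_l\psi]+\tfrac12c^2\eta^2\delta_{kl}
=e\,\delta_{kl}+\Pi_{kl}.
\end{equation}
The tensor $\Pi$ is traceless because the system is two-dimensional.
By Eq.~(\ref{GP2}), the same variation equals
${\rm Re}\int({\cal Y}_Z\psi)^*2ih\partial_t\psi$, that is,
\begin{equation} \label{balance}
\frac{d}{dt}\langle Z,(\eta,\bm j)\rangle=F_Z[\psi].
\end{equation}
This is Eq.~(\ref{LTE}) with a stress as its source, as in Lighthill's
acoustic analogy~\cite{Lighthill}.
It is exact, including the vortex cores.

We write $\delta F_Z(u)$, $\delta\bm j(u)$, etc.\ for first-order
changes under $\psi_0\to\psi_0+u$.
Since the first variation of $E$ vanishes at $\psi_0$, differentiating
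the definition of $F_Z$ gives
\begin{equation} \label{dF}
\delta F_Z(u)=Q(u_Z,u).
\end{equation}
For $u=u_Z$, we have $\delta\eta=\nabla\cdot(|\psi_0|^2\bm v)$, and
Eq.~(\ref{comm}) gives
\begin{align*}
\delta\bm j&=|\psi_0|^2\bm\beta+\bm v\cdot\nabla\bm j_0+O(|D\psi_0|),\\
\delta T&=\bm v\cdot\nabla T_0+O(e_0+\sqrt{e_0}).
\end{align*}
We insert these in Eq.~(\ref{dF}) and integrate the terms containing
$\bm v\cdot\nabla$ by parts.
Since $\int e_0\le C\lambda^4$, we obtain
\begin{equation} \label{norm}
Q(u_Z)=\langle{\cal T}Z,{\cal T}Z\rangle+O(\lambda^2).
\end{equation}
By polarization, the same relation holds for inner products and for
complex $Z$.

\subsection{Stress of the vortices}

Although $T_0$ is small, its variation need not be, since a soft mode
of the vortex array could produce a large stress at little cost in
energy.
We now show that stability prevents this: for all $u$,
\begin{equation} \label{key}
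|\delta{\cal R}_Z(u)|\le C\lambda\left[Q(u)^{1/2}+\|hu\|\right].
\end{equation}

The variation of the $h^2$ term in Eq.~(\ref{F}) is $O(h\|hu\|)$.
For the trace part of $T$, let $\chi$ be a fixed smooth real function.
The first variation of $E$ in the direction $\chi u$ vanishes, and
$D(\chi u)=\chi Du-ihu\nabla\chi$.
Therefore
\begin{equation} \label{trace}
\left|\int\chi\,\delta e(u)\right|\le C\|hu\|\,\|D\psi_0\|
\le C\lambda^2\|hu\|.
\end{equation}
We use this with $\chi=\nabla\cdot\bm v$.
It remains to bound $\int\nabla\bm v:\delta\Pi$.

We probe $\Pi$ with shear waves of wavelength $\sim\lambda$.
For a constant vector $\bm K\in\mathbb R^3$, let $\varphi$ be either
$\cos(\bm K\cdot\bm r/\lambda)$ or $\sin(\bm K\cdot\bm r/\lambda)$, and
set
\begin{equation}
S=\left(\lambda^2f\varphi/c^2,\ \bm\xi\right),\qquad
\bm\xi=\lambda^2\hat{\bm r}\times\nabla\varphi .
\end{equation}
For this pair, $\nabla\cdot\bm\xi=0$, and the Coriolis and pressure
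terms almost cancel, leaving $\bm\beta=\lambda^2\varphi\nabla f$.
The Hessian of $\bm K\cdot\bm r$ on the sphere is a multiple of the
identity, so that
\begin{equation} \label{FS}
F_S=\int\left(\nabla\bm\xi:\Pi+\bm\beta\cdot\bm j\right)
=\int\varphi\left(-\Pi_{\bm K}+\lambda^2\nabla f\cdot\bm j\right).
\end{equation}
Here $\Pi_{\bm K}=\bm K_t\cdot\Pi\cdot(\hat{\bm r}\times\bm K_t)$, and
$\bm K_t$ is the tangential part of $\bm K$.

These waves cost little energy.
We have $\nabla\bm\xi=O(1)$ and $\bm\beta=O(\lambda^2)$, and
Eq.~(\ref{comm}) gives
\begin{align*}
\delta\Pi(u_S)&=\bm\xi\cdot\nabla\Pi_0
+O(|D\psi_0|^2+\lambda^2|D\psi_0|),\\
\delta\bm j(u_S)&=\bm\xi\cdot\nabla\bm j_0+O(|D\psi_0|+\lambda^2).
\end{align*}
Integrating by parts, with $(\bm\xi\cdot\nabla)\nabla\bm\xi=O(1)$ and
$(\bm\xi\cdot\nabla)\bm\beta=O(\lambda^2)$, we find
\begin{equation} \label{QS}
Q(u_S)=\delta F_S(u_S)\le C\int(|D\psi_0|+\lambda^2)^2\le C\lambda^4 .
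\end{equation}

Next we modulate $u$ so that its smooth stress couples to these short
waves.
For real functions with $\chi_1^2+\chi_2^2=1$, the standard
localization formula~\cite{Cycon} reads
\[
Q(\chi_1u)+Q(\chi_2u)
=Q(u)+h^2\int\left(|\nabla\chi_1|^2+|\nabla\chi_2|^2\right)|u|^2 .
\]
Let $a$ be a fixed smooth real function, and take $\chi_1$ to be a
constant multiple of $a\varphi$ with $|\chi_1|\le1/2$.
Since $Q(\chi_2u)\ge0$,
\begin{equation} \label{IMS}
Q(a\varphi u)\le C\left[Q(u)+\lambda^{-2}\|hu\|^2\right].
\end{equation}
Equations~(\ref{dF}), (\ref{QS}), and (\ref{IMS}) and the Schwarz
inequality for $Q$ give
\[
|\delta F_S(a\varphi u)|\le C\left[\lambda^2Q(u)^{1/2}
+\lambda\|hu\|\right].
\]
Taking the factor $a\varphi$ outside $\delta\Pi$ and $\delta\bm j$
changes the left-hand side by at most
$C\lambda^{-1}\|hu\|(\|D\psi_0\|+\lambda^2)\le C\lambda\|hu\|$.
Adding the cosine and sine cases removes the oscillation, and we obtain
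\begin{equation} \label{PiK}
\left|\int a\left[\delta\Pi_{\bm K}(u)
-\lambda^2\nabla f\cdot\delta\bm j(u)\right]\right|
\le C\lambda\left[Q(u)^{1/2}+\|hu\|\right].
\end{equation}

Choose six vectors $\bm K$ such that the tensors $\bm K\otimes\bm K$
form a basis of the symmetric $3\times3$ matrices.
Their tangential projections span the symmetric tangential tensors,
with smooth coefficients.
Rotating one index by $90^\circ$ is a bijection of the traceless
symmetric tensors.
Hence there are smooth functions $a_{\bm K}$, depending only on
$\bm v$, such that $\nabla\bm v:\Pi=\sum a_{\bm K}\Pi_{\bm K}$ for
every traceless symmetric $\Pi$.
We add the vector $\bm K=0$, for which $\Pi_{\bm K}=0$, and choose its
coefficient so that $\sum a_{\bm K}=0$.
The current terms then cancel in the sum of Eq.~(\ref{PiK}) over
$\bm K$.
This proves Eq.~(\ref{key}).

\subsection{Spectral lines}

Let $w(t)$ be a smooth solution of Eq.~(\ref{BdG}).
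Linearizing Eq.~(\ref{balance}) for the pair $Z'$ gives
$\langle Z',(\delta\eta,\delta\bm j)(\dot w)\rangle=Q(u_{Z'},w)$.
Equations~(\ref{F}) and (\ref{dF}) with $u=\dot w$ then yield
\begin{equation} \label{inter}
Q(u_Z,\dot w)-Q(u_{Z'},w)=\delta{\cal R}_Z(\dot w).
\end{equation}
To control $\|h\dot w\|$, we put $u=ih\dot w$ in Eq.~(\ref{BdG}) and
use $Q(iu)\le Q(u)+4c^2\|u\|^2$:
\[
2\|h\dot w\|^2\le Q(w)^{1/2}
\left[h^2Q(\dot w)+4c^2\|h\dot w\|^2\right]^{1/2}.
\]
Thus $\|h\dot w\|^2\le C[Q(w)+Q(\dot w)]$.

We now complexify Eq.~(\ref{inter}) and take a Hough mode, for which
$Z'=i\omega Z$.
With $\dot w=-i{\cal B}w$ and Eq.~(\ref{key}), we have
\begin{equation}
|Q(u_Z,({\cal B}-\omega)w)|^2
\le C\lambda^2\left[Q(w)+Q({\cal B}w)\right].
\end{equation}
Optimizing over finite combinations $w$ of the $w_p$ gives the second
relation in Eq.~(\ref{width}).
The first is Eq.~(\ref{norm}).

To obtain Eq.~(\ref{DSF}), we write $Z_\Theta$ as a finite sum of Hough
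modes with $\omega\ne0$ plus a smooth remainder $Z_r$, with
${\cal T}Z_r$ as small in norm as we please.
For any bounded continuous function $g$ and each mode in the sum,
Eq.~(\ref{width}) implies that $[g({\cal B})-g(\omega)]u_Z\to0$ in the
$Q$ norm.
By Eq.~(\ref{norm}), the $u_Z$ of different modes become orthogonal and
$Q(u_{Z_r})\to\langle{\cal T}Z_r,{\cal T}Z_r\rangle$.
Letting $h\to0$ and then enlarging the sum proves Eq.~(\ref{DSF}).

All vibrations of the vortex lattice are included among the $w_p$.
Their coupling to an RH wave can therefore shift and broaden its line
by at most $O(\lambda)$.
In particular, the loss of the Rossby modes found in the model of
Ref.~\citen{Li} does not occur for the GP ground state in this limit.

\section{Three-dimensional Gross-Pitaevskii equation}
\label{s:3D}

\subsection{Model and result}

In our units, the equation solved in Ref.~\citen{Saito} is
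\begin{equation} \label{GP3}
ih\partial_t\Psi=\left[\tfrac12D^2+V+\alpha(t)P(\bm r)
+\gamma h|\Psi|^2\right]\Psi,\qquad \int|\Psi|^2=4\pi,
\end{equation}
where $V=\kappa^2x^2/2$ and $x=(r-1)/h$.
The parameters are $\kappa=h\omega_t/\Omega$ and $\gamma=ha_sN/R$, for
radial trap frequency $\omega_t$, scattering length $a_s$, and atom
number $N$.
We let $h\to0$ at fixed $\kappa,\gamma>0$.
The shell then becomes thin, while its radial profile may lie anywhere
between the Gaussian and Thomas-Fermi limits.

The perturbation $P$ and its first two derivatives are bounded.
The choice in Ref.~\citen{Saito} is $P=r^m\sin^m\theta\cos m\phi$,
which we cut off far from the shell.
Its strength $\alpha(t)$ decreases monotonically from $\alpha_0\le1$ to
zero during $0\le t\le t_{\rm off}$.
We consider finite-energy solutions, for which the usual conservation
laws hold.

Let $\rho_0(r)$ and $\mu$ be the density and chemical potential of the
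nonrotating, unperturbed ground state.
The sound speed is defined by $c^2=N\partial\mu/\partial N$.
We put $\rho=|\Psi|^2$, $G=\gamma h\rho_0$, and
$\Psi=\sqrt{\rho_0}\,\psi e^{-i\mu t/h}$.
As in Ref.~\citen{LM}, the energy above that state, excluding the
perturbation, is
\begin{equation}
E=\frac12\int\rho_0\left(|D\psi|^2+G\eta^2\right),\qquad
\eta=|\psi|^2-1 .
\end{equation}

With $\bm j={\rm Re}(\Psi^*D\Psi)$, the amplitude of a normalized RH
mode $Z=(n,\bm v)$ of frequency $\omega=-2\sigma$ is
\begin{equation}
{\cal A}(t)=\int\left[c^2n^*(\hat{\bm r})(\rho-\rho_0)
+\bm v^*(\hat{\bm r})\cdot\bm j\right]d^3r .
\end{equation}
Suppose that the initial state is stationary in the potential
$\alpha_0P$ and has $E\le C(\Delta+\alpha_0^2)$.
The ground state in this potential qualifies.
We shall prove that, for $t\ge t_{\rm off}$,
\begin{equation} \label{launch}
{\cal A}(t)=\Gamma e^{-i\omega t}
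\int_0^{t_{\rm off}}\dot\alpha(t')e^{i\omega t'}dt'
+O\!\left((\Delta+\alpha_0^2)(1+t)\right),
\end{equation}
where $\Gamma=\int_{r=1}n^*P$.

For the above $P$ and $\ell=m+1$, Sec.~\ref{s:tidal} shows that
$\Gamma\ne0$.
A linear ramp of fixed duration $t_{\rm off}<2\pi/|\omega|$ therefore
launches a wave of amplitude
$2\alpha_0|\Gamma\sin(\omega t_{\rm off}/2)/(\omega t_{\rm off})|$
whenever $\Delta\ll\alpha_0\ll1$.
For $\alpha_0=\sqrt\Delta$, its amplitude and phase follow the first
term of Eq.~(\ref{launch}) for all $t\ll(N_v/\ln N_v)^{1/2}$.

\subsection{Derivation}

Put $p(x)=hr^2\rho_0$, so that $\int p\,dx=1$.
Let $\zeta(r)$ be a smooth cutoff with $0\le\zeta\le1$, equal to 1 for
$|r-1|\le1/4$ and to 0 for $|r-1|\ge1/2$.
The Appendix establishes two properties of the nonrotating profile,
where primes denote $d/dx$.
\begin{enumerate}
\item[(i)] $\mu\le C$, $C^{-1}\le c\le C$, and $p+G\le Ce^{-|x|}$.
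There is a constant $x_0$ such that $V\ge2\mu+1$ for $|x|\ge x_0$ and
$G\ge C^{-1}$ for $|x|\le x_0$.
\item[(ii)] There is a function $b(x)$, vanishing for $|r-1|\ge1/2$,
with $|b|+|b'|\le C$, such that $k=\zeta+(pb)'/p$ obeys $|k|\le C/h$
and
\begin{equation} \label{Lk}
Lk=c^2+O\!\left(h+\frac{(r-1)^2}{h}\right),\qquad
L=G-\frac{h^2}{4\rho_0}\nabla\cdot\rho_0\nabla .
\end{equation}
\end{enumerate}
The function $b$ describes the radial swelling of the shell under
lateral compression.
By (i), the frequency and derivatives of a given RH mode are bounded
uniformly in $h$, as is $1/\omega$.

We first bound the energy.
The equation for $\rho_0$ implies, for real $\chi$,
\[
\int(V-\mu)\rho_0\chi^2\le\frac{h^2}{2}\int\rho_0|\nabla\chi|^2 .
\]
We apply this to $\chi=|\psi|$ and $\chi=|\psi|-1$, using
$h|\nabla|\psi||\le|D\psi|$.
In the second case, (i) and $\chi^2\le\eta^2$ give
$\int\rho_0\chi^2\le CE$.
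Hence
\begin{equation} \label{apriori}
\int(\rho+\rho_0)(r-1)^2\le Ch^2(1+E),\qquad
\int|\rho-\rho_0|\le C\sqrt E .
\end{equation}
The quantity $E+\alpha\int P(\rho-\rho_0)$ changes at the rate
$\dot\alpha\int P(\rho-\rho_0)$.
On any time interval, therefore,
$\sup E\le E(0)+C\alpha_0\sup\sqrt E$, and so
\begin{equation} \label{Ebound}
E(t)\le C(\Delta+\alpha_0^2).
\end{equation}

To check the initial condition for the ground state, extend
$\psi_{\rm tr}$ of Eq.~(\ref{trial}) independently of $r$.
Its 3D derivative is
$D\psi_{\rm tr}=r^{-1}[D_S+(1-r^2)\bm A(\hat{\bm r})]\psi_{\rm tr}$,
where $D_S$ is the operator on the unit sphere.
By (i) and $p/r^2=G/\gamma$, its energy is $O(\Delta)$, also after
normalization by a factor $1+O(\Delta)$.
Minimality and Eq.~(\ref{apriori}) give
$E\le C\Delta+C\alpha_0(\sqrt E+\sqrt\Delta)$, as required.

We next vary the energy along
$(i/h)\bm W\cdot D\psi+\psi\,\nabla\cdot(\rho_0\bm W)/(2\rho_0)$, for a
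smooth compactly supported field $\bm W$.
As in Sec.~\ref{s:2D}, this gives the exact balance law
\begin{equation} \label{bal3}
\frac{d}{dt}\int\bm j\cdot\bm W=\int\left[
2\bm j\cdot(\hat{\bm z}\times\bm W)
+(\rho-\rho_0)L\frac{\nabla\cdot(\rho_0\bm W)}{\rho_0}
+\nabla\bm W:T-\alpha\rho\bm W\cdot\nabla P\right],
\end{equation}
where
$T_{kl}=\rho_0\{{\rm Re}[(D_k\psi)^*D_l\psi]+G\eta^2\delta_{kl}/2\}$.
For a smooth pair $(n,\bm v)$ on the sphere, we choose
\begin{equation}
\bm W=\zeta r\bm v+hb\,(\nabla_S\cdot\bm v)\hat{\bm r},\qquad
H=\zeta\left[c^2n-2(r-1)(\hat{\bm z}\times\bm v)\cdot\hat{\bm r}\right],
\end{equation}
where $\nabla_S$ is the gradient on the unit sphere.
To Eq.~(\ref{bal3}) we add the continuity equation,
$d/dt\int(\rho-\rho_0)H=\int\bm j\cdot\nabla H$, and estimate the terms
in turn.

The second term of $H$ cancels the radial Coriolis force, so that
\[
2\hat{\bm z}\times\bm W+\nabla H
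=f\hat{\bm r}\times\bm v+c^2\nabla_Sn+O(|r-1|+h).
\]
Since $|\bm j|\le\sqrt{\rho\rho_0}\,|D\psi|$, the error contributes
$O(h\sqrt E)$ by Eq.~(\ref{apriori}).
Next, $\nabla\cdot(\rho_0\bm W)/\rho_0=k\nabla_S\cdot\bm v$, on which
the angular part of $L$ gives $O(h)$.
By Eqs.~(\ref{Lk}) and (\ref{apriori}), the pressure term is
$c^2\int(\rho-\rho_0)\nabla_S\cdot\bm v+O(h)$.
The stress term is $O(E)$, because $\nabla\bm W$ is bounded by (ii).
The last term is
$-\alpha\int_{r=1}\bm v\cdot\nabla_SP+O(\alpha\sqrt E+\alpha h)$.

We apply these estimates to the complex conjugate of the RH mode.
The quantity
$\tilde{\cal A}=\int[\bm j\cdot\bm W+(\rho-\rho_0)H]$ equals
${\cal A}+O(h)$.
Using Eq.~(\ref{LTE}) for the mode and Eq.~(\ref{Ebound}), we obtain
\begin{equation} \label{ode}
\frac{d\tilde{\cal A}}{dt}
=-i\omega\left(\tilde{\cal A}+\alpha\Gamma\right)+O(\Delta+\alpha_0^2).
\end{equation}
The initial state is stationary, so the left-hand side vanishes at
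$t=0$ and $\tilde{\cal A}(0)+\alpha_0\Gamma=O(\Delta+\alpha_0^2)$.
Integrating Eq.~(\ref{ode}) for $\tilde{\cal A}+\alpha\Gamma$ proves
Eq.~(\ref{launch}).

\subsection{Comparison with published simulations}

The thin-shell runs of Ref.~\citen{Saito} have $h=0.01$, $\kappa=0.2$,
and $\gamma=5.57$ or $0.557$.
For this comparison only, we estimate $c$ from standard approximations
to the radial profile.
For $\gamma=5.57$, the Thomas-Fermi approximation gives
\[
c^2=\frac23\left(\frac{3\gamma\kappa}{4\sqrt2}\right)^{2/3}\simeq0.47,
\qquad\epsilon\simeq8.5 .
\]
For $\gamma=0.557$, we use a Gaussian profile~\cite{Salasnich}.
Its width $w$ in oscillator units obeys $w^4=1+\bar\gamma w$ with
$\bar\gamma=\gamma/\sqrt{2\pi\kappa}$, so $w\simeq1.117$ and
\[
c^2=\frac{\kappa\bar\gamma}{w}
\left[1-\frac{\bar\gamma}{2(4w^3-\bar\gamma)}\right]\simeq0.085,
\qquad\epsilon\simeq47 .
\]
In both cases the sound speed is below the equatorial speed $\Omega R$,
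and the flow is far from incompressible.

\begin{table}[tb]
\caption{Westward angular velocity of the $\ell=m+1$ wave in units of
$\hbar/(MR^2)=\Omega/100$.
The last column is quoted from Ref.~\citen{Saito}.}
\label{t:comp}
\begin{center}
\begin{tabular}{cccccc}
\hline
$4\pi a_sN/R$ & $\epsilon$ & $m$ & Haurwitz & Eq.~(\ref{CF}) & GP \\
\hline
7000 & 8.5 & 1 & 33.3 & 20.1 & $\simeq20$ \\
7000 & 8.5 & 3 & 10   & 9.0  & $\simeq9$  \\
700  & 47  & 1 & 33.3 & 9.6  & $\simeq10$ \\
700  & 47  & 3 & 10   & 6.5  & $\simeq8$  \\
\hline
\end{tabular}
\end{center}
\end{table}

Equation~(\ref{CF}) can be evaluated by hand.
For $m=1$ and $\epsilon=8.5$, its right-hand side at $\sigma=0.1$ is
$0.16667-0.05449-0.01124=0.10094$ with slope $-0.62$, giving
$\sigma\simeq0.1006$.
Table~\ref{t:comp} lists the four cases.
Three agree with the simulations to the precision reported, including
both large discrepancies for $m=1$.
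The fourth comes out about $20\%$ too low.

The sensitivity of $m=1$ is already visible at first order in
$\epsilon$.
There the relative retardation is
$\epsilon(q_{m+1}^2/\Lambda_m+q_{m+2}^2/\Lambda_{m+2})$, which is
$0.092\epsilon$ for $m=1$ but only $0.014\epsilon$ for $m=3$.

We have not evaluated the constants in our error bounds, so the bounds
do not certify the accuracy of the table at $N_v=200$.
Reference~\citen{Saito} also reports a further slowing in a shell whose
thickness is comparable to its radius.
That case is outside the limit treated here.

Compressibility is helpful for experiments, in which the mass current
is hard to measure.
For the first row of Table~\ref{t:comp}, Eqs.~(\ref{expand}) and
(\ref{chain}) give a $Y_1^1$ density component of modulus
$\simeq1.0|B_2|$.
The relative modulation of the column density is thus about equal to
the flow speed in units of $\Omega R$.
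The wave can be sought in density images, where its frequency and
direction distinguish it from the other modes excited by the ramp.

\section{Conclusions}
\label{s:conc}

We have derived RH waves from the GP equation for a condensate with many
quantized vortices.
On a spherical surface (Sec.~\ref{s:2D}), the dynamic structure factor
of every stable low-energy state converges to that of Laplace's tidal
equations, and the RH lines have widths of at most
$O((\ln N_v/N_v)^{1/4})$.
In a thin 3D shell (Sec.~\ref{s:3D}), removing a weak potential excites
the wave with an explicit amplitude, and it can persist for
$\Omega t\ll(N_v/\ln N_v)^{1/2}$.
The limiting frequency depends on the interaction and confinement only
through $\epsilon=(2\Omega R/c)^2$, and decreases strictly with it.

We do not claim that the exponents $1/4$ and $1/2$ are optimal.
The Bogoliubov result relies on the two-dimensional form of
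Eq.~(\ref{T}), and its extension to 3D remains open, as does the theory
of thick shells.

\appendix
\section{Radial profile}

We prove properties (i) and (ii) for small $h$.
The function $y=\sqrt p$ satisfies
\begin{equation} \label{y}
-\tfrac12y''+(V+G)y=\mu y,\qquad G=\gamma y^2/r^2,\qquad y(-1/h)=0 .
\end{equation}
A fixed trial function gives $\mu\le C$, and the maximum principle for
$\sqrt{\rho_0}$ gives $G\le\mu$.
Choose a large constant $x_0$ with $V\ge2\mu+1$ for $|x|\ge x_0$.
Since $\int pV\le\mu$, at least half the mass lies in $|x|\le x_0$.
Harnack's inequality then gives $C^{-1}\le y\le C$ and $|y'|\le C$
there.
Outside this interval, $y$ is convex and decreases away from the
center.

Put $z=-y'/y-\kappa x$ and $y_0=e^{-\kappa x^2/2}$.
Equation~(\ref{y}) gives $(yy_0z)'=(2\mu-2G-\kappa)yy_0$.
Integrating from $+\infty$ and using the monotonicity of $y$, we find
$|z|\le C$ for $x\ge x_0$.
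For $x\le-x_0$ we integrate from $-1/h$.
Convexity gives $y\ge y'(-1/h)\,r/h$, which bounds the boundary term,
and we find $-C-h/r\le z\le C$.
After enlarging $x_0$, it follows that $\vartheta=-p'/p$ and $y$
satisfy
\begin{equation} \label{tail}
|\vartheta-2\kappa x|\le C\left(1+\frac hr\right),\qquad
\frac{y(t)}{y(x)}\le e^{-\kappa(t^2-x^2)/4},
\end{equation}
where the second bound is for $|x|\ge x_0$ and $t$ farther out on the
same side.
By convexity, $y/r$ is increasing for $x\le-x_0$.
Hence $p+G\le Ce^{-|x|}$, including near $r=0$.

Let $s=\partial\ln\rho_0/\partial\mu$ at fixed coupling, so that
$c^{-2}=\int ps\,dx$.
Differentiating Eq.~(\ref{y}) gives
$(-\frac12\partial_x^2+V+3G-\mu)(ys)=2y$.
This Schr\"odinger operator is positive definite, so $s$ exists and is
positive.
Equivalently,
\begin{equation}
Ls=1,\qquad (ps')'=4p(Gs-1),
\end{equation}
with $ps'$ vanishing at both ends.
Integration gives $\int pGs=1$ and $|ps'|\le4$, and thus
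$s+|s'|\le C$ for $|x|\le x_0$.
For $x>x_0$, we have $ps'=4\int_x^\infty p(1-Gs)\le Cp$, and similarly
$-ps'\le Cp$ for $x<-x_0$.
Therefore $s\le C(1+|x|)$.
Then $Gs\le C$, and the same integrals give $|s'|\le C$.
Also $\mu^{-1}\le\int ps\le C$, which completes (i).

For (ii), define
\begin{equation}
\tilde c^2=\frac{\int p\zeta}{\int p\zeta s}=c^2+O(h),\qquad
\Phi=\zeta(\tilde c^2s-1),\qquad
b=-\frac1p\int_x^\infty p\Phi .
\end{equation}
Since $\int p\Phi=0$, the function $b$ vanishes for $|r-1|\ge1/2$ and
can equally be computed from the left end.
We have $|\Phi|\le C(1+|x|)$ and $|\Phi'|\le C$, so Eq.~(\ref{tail})
gives $|b|\le C$.

The derivative $b'=\Phi+\vartheta b$ is bounded for $|x|\le x_0$.
For $x>x_0$, we write it as
\begin{equation}
b'(x)=\int_x^\infty\frac{p(t)}{p(x)}
\left[\Phi(x)\vartheta(t)-\vartheta(x)\Phi(t)\right]dt .
\end{equation}
The bracket is at most $Cx(1+t-x)$ in modulus, and Eq.~(\ref{tail})
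gives $|b'|\le C$.
For $x<-x_0$ and $r\ge1/2$, the same argument has an additional term
$C|\Phi(x)|h/r(t)$ in the bracket.
Its contribution is $O(h)$, because $p(t)/r(t)\le y(t)y(x)/r(x)$.

Finally, $k=\tilde c^2\zeta s$ satisfies $|k|\le C/h$ and
\begin{equation}
Lk=\tilde c^2\left[\zeta
-\tfrac14\left(\zeta''s+2\zeta's'-\vartheta\zeta's\right)\right].
\end{equation}
This equals $\tilde c^2$ for $|r-1|\le1/4$.
Elsewhere it is $O(1/h)$, since $\zeta'=O(h)$, $\zeta''=O(h^2)$, and
$\vartheta,s=O(1/h)$ on the support of $\zeta$.
This proves Eq.~(\ref{Lk}).

\end{document}
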